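# The number of completely normal elements: Hachenberger's conjecture and the true order of magnitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Hachenberger's 1997 conjecture on the number of completely normal elements of $\mathbb F_{q^n}/\mathbb F_q$, including its equality case. We then determine this number for all $(q,n)$ up to a factor $\exp(O(1/q))$, and find the minimal order of its density, with the sharp constant in the exponent. As an application, all but finitely many extensions of finite fields contain a primitive element $\alpha$ such that both $\alpha$ and $\alpha^{-1}$ are completely normal. The method resembles the treatment of the exceptional modulus in the explicit Chen theorem of Bordignon, Johnston and Starichkova.

## 1. Introduction

Let $q$ be a power of a prime $p$, and write $n=p^an'$ with $p\nmid n'$. An element of $\mathbb F_{q^n}$ is *completely normal* over $\mathbb F_q$ if it generates a normal basis over $\mathbb F_{q^d}$ for every $d\mid n$. Let $CN_q(n)$ be the number of such elements, and put
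$$\delta=\delta(q,n)=CN_q(n)/q^n .$$
We write $\varphi,\sigma,\tau$ for Euler's function, the sum of divisors and the number of divisors, and we set $\rho(m)=\sigma(m)/m$. For $p\nmid k$, let $e(k)$ be the order of $q$ modulo $k$. Implied constants are absolute unless indicated.

### Previous results

Blessenohl and Johnsen [BJ] proved that $CN_q(n)>0$. Hachenberger [H1, H2] conjectured that
$$CN_q(n)\ge (q-1)^{n'}q^{\,n-n'},\qquad\text{with equality if and only if } n'\mid q-1. \tag{1}$$
He proved this, and gave an exact formula, for *regular* pairs: those for which $n$ is coprime to the order of $q$ modulo the radical of $n'$. See [HH, §2.6] for the conjecture and the numerical evidence.

For general pairs, Garefalakis and Kapetanakis [GK2] gave lower bounds that are non-trivial for $n'$ up to about $q^2$. Hachenberger and Hackenberg [HH, §3.2] gave a union bound over a reduced set of intermediate fields. For ordinary normal elements, the minimal order of the density is $1/\sqrt{\log_q n}$, by Gao and Panario [GP] and Frandsen [F].

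Morgan and Mullen [MM] conjectured that there is always a completely normal element that is *primitive*, that is, generates $\mathbb F_{q^n}^*$. This was proved for $n\le q$ in [GK1], and for $n>q$ in a recent preprint of Hellwig [He]. I neither claim nor use that result. I have seen only the opening of [He], so I cannot exclude overlap between its auxiliary estimates and the lower bounds below.

Cohen and Huczynska [CH] proved that, with five exceptional pairs $(q,n)$, there is a primitive $\alpha$ such that $\alpha$ and $\alpha^{-1}$ are both normal over $\mathbb F_q$.

### New results

**Theorem 1.** *Conjecture (1) holds for all $q$ and $n$.*

For fixed $q$, the density given by (1) is exponentially small in $n'$. The next theorem gives the true size. Put
$$\mathfrak S(q,n)=\prod_{k\mid n'}\bigl(1-q^{-e(k)}\bigr)^{\varphi(k)\,\sigma(\gcd(e(k),\,n/k))/e(k)} .$$

**Theorem 2.** *Uniformly for all $q$ and $n$,*
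$$CN_q(n)=q^n\,\mathfrak S(q,n)\,\exp\bigl(O(1/q)\bigr).$$

Define
$$A=\frac{1091}{336}\prod_{r\text{ odd prime}}\Bigl(1-\frac1r\Bigr)\sum_{j\ge0}\frac{\rho(r^j)^2}{\varphi(r^j)},\qquad c=\sqrt{2A}\approx3.81 .$$

**Theorem 3.** *As $\log_qn\to\infty$, uniformly in $q$,*
$$\delta(q,n)\ge\exp\bigl(-(c+o(1))\sqrt{\log_qn}\,\bigr).$$
*This is sharp for every $q$:*
$$\limsup_{n\to\infty}\frac{\log(1/\delta(q,n))}{\sqrt{\log_qn}}=c .$$

**Theorem 4.** *Let $U_1$ be the number of primitive completely normal elements. Let $U_2$ be the number of primitive $\alpha$ such that both $\alpha$ and $\alpha^{-1}$ are completely normal. For $j=1,2$ and every $\varepsilon>0$,*
$$U_j=\delta(q,n)^j\,\varphi(q^n-1)\,\bigl(1+O_\varepsilon((qn)^{-1/2+\varepsilon})\bigr).$$
*In particular, $U_2>0$ for all but finitely many pairs $(q,n)$.*

Some exceptions are unavoidable, by [CH], and we do not determine them all. No proof below relies on machine computation.

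### The method

In [BJS], the obstacle to sieving is an exceptional character of conductor $k=q_1\cdots q_\ell$. This character is invisible modulo any number not divisible by $k$. The authors therefore move along the chain of partial products $q_1\cdots q_j$, measuring each remainder relative to the size of the current set. Only at the step where the whole conductor appears do they need a crude bound.

We use a similar device, though no theorem of [BJS], in $\mathbb F_{q^n}\cong\mathbb F_q[x]/(x^n-1)$. Normality over $\mathbb F_q$ is an ordinary sieve by the prime factors of $x^n-1$. The conditions imposed by the intermediate fields are not divisibility conditions. However, each has a conductor, and is invisible modulo every polynomial that its conductor does not divide. Along a chain of partial products of $x^n-1$, each condition is therefore paid for at just one step.

Exposing one prime at a time is also familiar from covering systems [Ho]. Lemma 5(i) refines a known criterion for redundant intermediate fields [H1, Theorem 15.5]. The extremal degrees in §5 are modelled on those of [GP]. Section 6 uses the standard character-sum method of [LS, CH, GK2].

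## 2. Obstructions and their conductors

Write $E=\mathbb F_{q^n}$ and $T\alpha=\alpha^q$. For $d\mid n$, make $E$ an $\mathbb F_{q^d}[x]$-module by letting $x$ act as $T^d$. By the normal basis theorem, it is isomorphic to $\mathbb F_{q^d}[x]/(x^{n/d}-1)$.

Its submodules are the spaces $f(T^d)E$, one for each monic $f\mid x^{n/d}-1$. Inclusion reverses divisibility, and intersection corresponds to the least common multiple. An element is normal over $\mathbb F_{q^d}$ exactly when it avoids $g(T^d)E$ for every monic irreducible factor $g$ of $x^{n/d}-1$ over $\mathbb F_{q^d}$.

Given such a pair $(d,g)$, let $\zeta$ be a root of $g$. Let $k$ be its multiplicative order, $G$ its minimal polynomial over $\mathbb F_q$, and $e=\deg G=e(k)$.

**Definition.** The pair $(d,g)$ is an *obstruction* if $d\mid e$. We identify it with the subspace $H=g(T^d)E$; Lemma 5(iii) justifies this. It has *type* $d$, *degree* $e_H=e$, *level* $dk$, and *conductor*
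$$C_H=G(x^d)\in\mathbb F_q[x].$$

The level divides $n$, and $C_H$ divides $x^{dk}-1$. Since $d\mid e$, the polynomial $G$ splits over $\mathbb F_{q^d}$ into $d$ distinct conjugate factors of degree $e/d$. Thus $(d,G)$ gives exactly $d$ obstructions, each of index $q^e$ in $E$.

For $k\mid n'$ there are $\varphi(k)/e(k)$ choices of $G$, and $d$ may be any divisor of $\gcd(e(k),n/k)$. Hence
$$\mathfrak S(q,n)=\prod_H(1-q^{-e_H}). \tag{2}$$

**Lemma 5.**

*(i) An element is completely normal if and only if it lies in no obstruction.*

*(ii) Let $H$ be an obstruction and $M$ a monic divisor of $x^n-1$ in $\mathbb F_q[x]$. If $C_H\mid M$, then $M(T)E\subseteq H$. Otherwise $M(T)E+H=E$.*

*(iii) Distinct obstructions $(d,g)$ give distinct subspaces.*

*Proof.* (i) It suffices to show, by induction on $d$, that every $g(T^d)E$ is contained in an obstruction. If $d\mid e$, there is nothing to prove. Otherwise $d_0=\gcd(d,e)<d$, and the coefficients of $g$ lie in $\mathbb F_{q^d}\cap\mathbb F_{q^e}=\mathbb F_{q^{d_0}}$. So $g(x^{d/d_0})$ is a non-constant divisor of $x^{n/d_0}-1$ over $\mathbb F_{q^{d_0}}$. For any irreducible factor $g_0$ of it, we have $g(T^d)E\subseteq g_0(T^{d_0})E$. Now apply the induction hypothesis.

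(ii) If $C_H\mid M$, then $M(T)E\subseteq G(T^d)E\subseteq H$.

Conversely, suppose $M(T)E\subseteq H$. The space $M(T)E$ is $T$-invariant, and $T^jH=g_j(T^d)E$, where $g_j$ runs through the conjugates of $g$. Therefore
$$M(T)E\subseteq\bigcap_jg_j(T^d)E=G(T^d)E=C_H(T)E,$$
and so $C_H\mid M$.

Finally, $E/H$ has $q^e$ elements and is killed by $G(T^d)$. It is thus one-dimensional over the field $\mathbb F_q[x]/(G)$, with $x$ acting as $T^d$. The image of $M(T)E$ is a subspace over this field, so it is either zero or all of $E/H$.

(iii) The subspace $H$ determines $C_H$ by (ii), and its index determines $e$. It therefore determines $d=(\deg C_H)/e$, and then $g$. ∎

Let $N_e$ be the number of obstructions of degree $e$. For a fixed type $d$, the corresponding polynomials $g$ have disjoint sets of $e/d$ roots. These roots are exactly the $(n/d)$-th roots of unity of degree $e$ over $\mathbb F_q$. Hence
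$$N_e=\sum_{d\mid\gcd(e,n)}\frac de\,\#\{\zeta:\ \zeta^{n/d}=1,\ \deg\zeta=e\}. \tag{3}$$
In particular,
$$N_e\le\rho(e)\gcd(n,q^e-1)\le eq^e,\qquad N_e\le \frac{n\tau(e)}e\le n. \tag{4}$$

## 3. The chain, and the proof of Theorem 1

Write $x^n-1=\prod_{m\mid n}\Phi_m(x)$, where $\Phi_m$ is the $m$-th cyclotomic polynomial. Factor each $\Phi_m$ over $\mathbb F_q$. List all the monic irreducible factors, with multiplicity and in increasing order of $m$, as $P_1,\dots,P_I$. If $P_i$ comes from $\Phi_m$, we say that step $i$ has *level* $m$. Put $M_0=1$ and $M_i=P_1\cdots P_i$.

Let $\mathcal H_i$ be the set of obstructions whose conductor divides $M_i$ but not $M_{i-1}$. These sets partition the obstructions. Put
$$s_i=\sum_{H\in\mathcal H_i}q^{-e_H}.$$

**Lemma 6.**

*(i) If $H\in\mathcal H_i$, then $P_i\mid C_H$. For any monic irreducible $P\in\mathbb F_q[x]$ and any $d$, at most $d$ obstructions of type $d$ have conductor divisible by $P$, and their degree divides $\deg P$.*

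*(ii) Every $H\in\mathcal H_i$ has the same level as step $i$.*

*(iii) $s_i\le1/2$ for every $i$.*

*Proof.* (i) The first assertion is immediate. If $P\mid G(x^d)$ and $P(\xi)=0$, then $G$ is the minimal polynomial of $\xi^d$. This gives the remaining assertions.

(ii) Let $H$ have level $m=dk$. Since $C_H\mid x^m-1$, it is enough to show that $C_H$ does not divide the product of the $\Phi_\ell$ with $\ell<m$.

Write $d=p^bd'$ with $p\nmid d'$. The map $\xi\mapsto\xi^d$ sends the roots of unity of order $d'k$ onto those of order $k$. So $C_H$ has a root $\xi$ of order $d'k$. Its multiplicity is at least $p^b$, because $G(x^d)$ is a $p^b$-th power.

In characteristic $p$, the element $\xi$ is a root of $\Phi_\ell$ only when $\ell=d'kp^j$, and then it has multiplicity $\varphi(p^j)$. The factors with $\ell<m$ therefore supply multiplicity only $\sum_{0\le j<b}\varphi(p^j)<p^b$.

(iii) Let step $i$ have level $m$. By (i) and (ii), $s_i\le u$, where
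$$u=\sum_{d\in D}u_d,\qquad u_d=dq^{-e(m/d)},\qquad D=\{d\mid m:\ p\nmid m/d,\ \ d\mid e(m/d)\}.$$
Set $u_d=0$ for $d\notin D$. We use three observations:

- $u_d\le dq^{-d}$ for every $d$.
- Every member of $D$ has the same $p$-adic valuation as $m$.
- If $1\in D$, then $e(m)\ge\max D$, because $d\mid e(m/d)\mid e(m)$ for $d\in D$.

If $D\subseteq\{1\}$, then $u\le1/q$. Assume from now on that $D$ contains some $d>1$.

For $q\ge4$, we have $u\le\sum_{d\ge1}dq^{-d}=q/(q-1)^2\le4/9$.

For $q=3$, we have $u_1\le1/9=3\cdot3^{-3}$, and $1$ and $3$ cannot both belong to $D$. Hence $u\le\sum_{d\ge2}d3^{-d}=5/12$.

For $q=2$ there are three cases.

- *$m$ is odd.* Then $u_1\le1/8$. Also $u_3\le3/64$ unless $e(m/3)=3$, which means $m=21$. For $m=21$ we have $u=1/64+3/8$. Otherwise
$$u\le\frac18+\frac3{64}+\sum_{d\ge5\text{ odd}}\frac d{2^d}=\frac18+\frac3{64}+\frac{17}{72}<\frac12 .$$
- *$m\equiv2\pmod4$.* Then $u_2\le1/8$ unless $e(m/2)=2$, which means $m=6$. For $m=6$ we have $u=1/2$. Otherwise
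$$u\le\frac18+\sum_{d\ge6\text{ even}}\frac d{2^d}=\frac18+\frac5{36}<\frac12 .$$
- *$4\mid m$.* Then $u\le\sum_{d\ge4\text{ even}}d2^{-d}=7/18$. ∎

**Proposition 7.** $\displaystyle\delta\ge\prod_{i=1}^I(1-s_i)$.

*Proof.* Let $\Omega_i$ be the set of elements avoiding every obstruction in $\mathcal H_1\cup\dots\cup\mathcal H_i$. Then $\Omega_0=E$, and $|\Omega_I|=CN_q(n)$ by Lemma 5(i).

By Lemma 5(ii), $\Omega_{i-1}$ is a union of cosets of $V=M_{i-1}(T)E$, and $V+H=E$ for each $H\in\mathcal H_i$. Such an $H$ therefore contains exactly the fraction $q^{-e_H}$ of every coset of $V$. Thus
$$|\Omega_{i-1}\cap H|=q^{-e_H}|\Omega_{i-1}|.$$
It follows that $|\Omega_i|\ge(1-s_i)|\Omega_{i-1}|$. The factors $1-s_i$ are positive by Lemma 6(iii), so these inequalities can be iterated. ∎

For example, when $(q,n)=(2,6)$ the $s_i$ are $\frac12,0,\frac14,\frac12$. The proposition gives $CN_2(6)\ge12$, which is the exact value [HH, §2].

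**Proof of Theorem 1.** Let $P$ be a monic irreducible factor of $x^n-1$, of degree $f$. Put
$$\pi_P=\prod_{i:\,P_i=P}(1-s_i),\qquad S_P=\sum_{i:\,P_i=P}s_i.$$
Exactly one obstruction of type 1 contributes to $S_P$, namely $P(T)E$. If $f=1$, no other obstruction contributes, by Lemma 6(i), and so $\pi_P=1-1/q$.

Suppose $f\ge2$. We claim that $\pi_P>(1-1/q)^f$. By Lemma 6(i),
$$S_P\le q^{-f}+\sum_{d\mid f,\ d>1}dq^{-d}. \tag{5}$$

If $q\ge3$, this gives
$$S_P\le\frac1{q^2}+\frac{2q-1}{q(q-1)^2}<\frac{2q-1}{q^2}.$$
The last inequality is equivalent to $q(2q-1)<2(q-1)^3$, which holds for $q\ge3$. Hence
$$\pi_P\ge1-S_P>(1-1/q)^2\ge(1-1/q)^f.$$

If $q=2$, then (5) bounds $S_P$ by $3/4$ for $f=2$, by $1/2$ for $f=3$, and by $1/16+3/2$ for $f\ge4$. In each case $S_P<f/2$. Since $1-s\ge4^{-s}$ on $[0,1/2]$, Lemma 6(iii) gives $\pi_P\ge4^{-S_P}>2^{-f}$. This proves the claim.

The degrees of the distinct factors $P$ add up to $n'$. Proposition 7 therefore gives $\delta\ge(1-1/q)^{n'}$. The inequality is strict unless every $P$ is linear, that is, unless $n'\mid q-1$.

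If $n'\mid q-1$, the only obstructions are the $n'$ spaces $P(T)E$. Equality then follows from the Chinese remainder theorem. ∎

## 4. Proof of Theorem 2

Put
$$\lambda=\sum_Hq^{-e_H}=\sum_is_i=\sum_{e\ge1}N_eq^{-e}.$$
By (2) and (4), $\log\mathfrak S=-\lambda+O(1/q)$. It therefore suffices to prove
$$\log\delta=-\lambda+O(1/q). \tag{6}$$
We will twice use the following consequence of (4):
$$\sum_{e\ge1}e^2N_eq^{-2e}\le\sum_{e\ge1}e^3q^{-e}\ll1/q. \tag{7}$$

### The lower bound

By Lemma 6(i), $\mathcal H_i$ contains at most $\sigma(f)\le f^2$ obstructions of degree $f$. Expanding $s_i^2$ and ordering each pair by degree gives
$$s_i^2\le2\sum_{H\in\mathcal H_i}q^{-e_H}\sum_{f\ge e_H}f^2q^{-f}\ll\sum_{H\in\mathcal H_i}e_H^2q^{-2e_H}.$$
Thus $\sum_is_i^2\ll1/q$ by (7). Since $\log(1-s)\ge-s-s^2$ on $[0,1/2]$, Proposition 7 gives $\log\delta\ge-\lambda-O(1/q)$.

### The upper bound

We discard obstructions of total density $O(1/q)$ and split the rest into small independent clusters.

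Let $H$ have type $d$, degree $e$ and root $\zeta$, and put $\eta=\zeta^{e/d}$. Call $H$ *generic* if $\eta^t$ has degree $e$ over $\mathbb F_q$ for every $1\le t\le e$. This does not depend on the choice of $\zeta$. All obstructions of degree 1 are generic.

**Step 1: few obstructions are non-generic.** If $H$ is not generic, then $\zeta^v\in\mathbb F_{q^f}$ for some $1\le v\le e^2$ and $f\le e/2$. There are at most $2e^4q^{e/2}$ such $\zeta$, and each belongs to at most one obstruction of each type $d\mid e$. Hence
$$\sum_{H\text{ not generic}}q^{-e_H}\le\sum_{e\ge2}2e^5q^{-e/2}\ll1/q. \tag{8}$$

**Step 2: the clusters are small.** For generic $H$, let $R$ be the minimal polynomial of $\eta$ over $\mathbb F_q$, so that $\deg R=e$. The generic obstructions with the same $R$ form a *cluster*.

Fix a root $\eta$ of $R$. For each $d\mid e$, the polynomial $G$ must have a root $\zeta$ with $\zeta^{e/d}=\eta$. This leaves at most $e/d$ choices of $G$, each giving $d$ obstructions. The cluster therefore has size
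$$\kappa_R\le e\tau(e)\le e^2.$$

**Step 3: different clusters are independent.** Since $G(y)\mid R(y^{e/d})$, every conductor in the cluster divides $R(x^e)$.

The polynomials $R(x^e)$ and $R'(x^{e'})$ attached to distinct clusters are coprime. Indeed, suppose they have a common root $\xi$, with $e'\le e$. If $e'=e$, then $R=R'$. If $e'<e$, then $(\xi^e)^{e'}=(\xi^{e'})^e$ has degree at most $e'$, which contradicts genericity.

By Lemma 5(ii), whether $\alpha$ avoids the cluster of $R$ depends only on its class in $E/R(T^e)E$. By the Chinese remainder theorem, these classes are mutually independent when $\alpha$ is uniformly distributed in $E$.

**Step 4: obstructions in one cluster are pairwise independent.** The quotient $E/R(T^e)E$ is a vector space over the field $\mathbb F_q[x]/(R)$ of order $q^e$, with $x$ acting as $T^e$. Each $H$ in the cluster contains $R(T^e)E$, is $T^e$-invariant, and has index $q^e$. It therefore defines a hyperplane in this vector space.

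These hyperplanes are distinct by Lemma 5(iii), so any two intersect in index $q^{2e}$. By Bonferroni's inequality, the probability of avoiding the cluster is at most
$$1-\kappa_Rq^{-e}+\binom{\kappa_R}2q^{-2e}\le\exp\bigl(-\kappa_Rq^{-e}+e^2\kappa_Rq^{-2e}\bigr).$$

Multiply over all clusters and apply (7) and (8). This gives $\log\delta\le-\lambda+O(1/q)$, which completes the proof of (6) and of Theorem 2. ∎

## 5. Proof of Theorem 3

By (6), we must find the maximal order of $\lambda$. This reduces to an extremal problem. Call a set of positive integers *closed* if it contains all divisors of each of its members.

**Lemma 8.**

*(i) If $S$ is closed and $\sum_{e\in S}\varphi(e)\le X$, then $\sum_{e\in S}\rho(e)\le(c+o(1))\sqrt X$ as $X\to\infty$.*

*(ii) There are finite closed sets $S_Y$ such that, as $Y\to\infty$,*
$$\sum_{e\in S_Y}\rho(e)\sim AY,\qquad\sum_{e\in S_Y}\varphi(e)\sim\tfrac12AY^2,\qquad\max S_Y\le Y^{1+o(1)}.$$

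*Proof.* We begin with (ii). Let $h=\varphi/\rho$, a multiplicative function. Because $h(2)<h(1)$, we modify it at the prime 2. For odd $m$, set
$$h^*(2^jm)=b_jh(m),\qquad b_0=b_1=\tfrac45,\qquad b_j=h(2^j)\quad(j\ge2).$$
The sequence $b_j$ is non-decreasing, with $b_2=8/7$. For every odd prime $r$, the sequence $h(r^j)$ is increasing. So the set
$$S_Y=\{e:h^*(e)\le Y\}$$
is closed. Since $h^*(e)=e^{1+o(1)}$, we have $\max S_Y\le Y^{1+o(1)}$.

For $\Re s>1$, consider
$$Z(s)=\sum_{e\ge1}\frac{\rho(e)}{h^*(e)^s}=\Bigl(\sum_{j\ge0}\frac{\rho(2^j)}{b_j^s}\Bigr)\prod_{r\text{ odd prime}}\ \sum_{j\ge0}\frac{\rho(r^j)}{h(r^j)^s}.$$
Locally uniformly in $\Re s>1/2$, the factor at $r$ is
$$1+r^{-s}+O\bigl(r^{-1-\Re s}+r^{-2\Re s}\bigr).$$
Thus $Z$ is the Riemann zeta function times a function holomorphic in $\Re s>1/2$. Its residue at $s=1$ is $A$, because
$$\frac12\sum_{j\ge0}\frac{\rho(2^j)}{b_j}=\frac{25}{16}+\sum_{j\ge2}\frac{(2-2^{-j})^2}{2^j}=\frac{1091}{336}.$$
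The Wiener–Ikehara theorem now gives $\sum_{e\in S_Y}\rho(e)\sim AY$.

For odd $m$, the set $S_Y$ contains both or neither of $m$ and $2m$, and
$$\rho(m)h^*(m)+\rho(2m)h^*(2m)=2\varphi(m)=\varphi(m)+\varphi(2m).$$
Hence $\sum_{S_Y}\varphi=\sum_{S_Y}\rho h^*$, which is asymptotic to $\frac12AY^2$ by partial summation. This proves (ii).

For (i), we claim that $S_Y$ maximises $\sum_{e\in S}(\rho(e)-\varphi(e)/Y)$ among finite closed sets $S$. Among the multiples of 4, the set $S_Y$ contains exactly those whose term is non-negative.

For odd $m$, a closed set meets $\{m,2m\}$ in $\varnothing$, $\{m\}$ or $\{m,2m\}$. With $z=h(m)/Y$, the respective contributions are
$$0,\qquad\rho(m)(1-z),\qquad\rho(m)(\tfrac52-2z).$$
The second is less than the average of the other two. The third is non-negative exactly when $h^*(m)\le Y$. This proves the claim.

Consequently, for $S$ as in (i),
$$\sum_{e\in S}\rho(e)\le\frac XY+\frac{AY}2+o(Y).$$
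Taking $Y=\sqrt{2X/A}$ gives (i). ∎

We need two standard facts about cyclotomic values. First,
$$\tfrac14q^{\varphi(e)}\le\Phi_e(q)\le4q^{\varphi(e)}. \tag{9}$$
This follows from $\Phi_e(q)=q^{\varphi(e)}\prod_{d\mid e}(1-q^{-d})^{\mu(e/d)}$ and $\prod_{d\ge1}(1-2^{-d})>1/4$.

Second, for any finite set $S$,
$$\prod_{e\in S}\Phi_e(q)\quad\text{divides}\quad\operatorname{lcm}_{e\in S}(q^e-1). \tag{10}$$
Indeed, a prime $\ell$ can divide $\Phi_e(q)$ only if $e=\operatorname{ord}_\ell(q)\,\ell^j$ for some $j\ge0$. All such $e\in S$ divide the largest one, say $e_0$. The product of their cyclotomic values therefore divides $q^{e_0}-1$.

### The upper bound for $\lambda$

Put $X=\log_qn$ and
$$w_e=\frac{q^e-1}{\gcd(n,q^e-1)}=\frac{\operatorname{lcm}(n,q^e-1)}n.$$
Using the first bound in (4) for $e\le2X$ and the second for $e>2X$, we obtain
$$\lambda\le\sum_{e\le2X}\frac{\rho(e)}{w_e}+\frac2n. \tag{11}$$
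Since $\sum_{e\le y}\rho(e)\le\pi^2y/6$, this shows in particular that $\lambda$ is bounded when $X$ is bounded.

Now let $X\to\infty$, and put $S=\{e\le2X:w_e\le X\}$. This set is closed, since $d\mid e$ implies $w_d\mid w_e$. By (11),
$$\lambda\le\sum_{e\in S}\rho(e)+O(1).$$

Each $q^e-1$ divides $nw_e$. Hence (9) and (10) give
$$\prod_{e\in S}\frac{q^{\varphi(e)}}4\le n\prod_{e\in S}w_e\le nX^{|S|}.$$
With $B=\log_2(4X)$, this implies $\sum_{e\in S}(\varphi(e)-B)\le X$.

Fix $0<\varepsilon<1$. Since $\varphi(e)\ge\sqrt{e/2}$, at most $2B^2/\varepsilon^2$ integers $e$ satisfy $\varepsilon\varphi(e)<B$. Therefore
$$(1-\varepsilon)\sum_{e\in S}\varphi(e)\le X+2B^3/\varepsilon^2.$$
So $\sum_{e\in S}\varphi(e)\le(1+o(1))X$. Lemma 8(i) now gives $\lambda\le(c+o(1))\sqrt X$, uniformly in $q$.

### Sharpness

Fix $q$, and take
$$n=\operatorname{lcm}(S_Y)\prod_{e\in S_Y}\Phi_e(q).$$
Chebyshev's estimate gives $\log\operatorname{lcm}(S_Y)\ll\max S_Y\le Y^{1+o(1)}$. By (9) and Lemma 8(ii), it follows that $\log_qn\sim\frac12AY^2$.

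Because $S_Y$ is closed, $e(q^e-1)\mid n$ for every $e\in S_Y$. For these $e$, every non-zero element of degree $e$ is counted in each term of (3). So $N_e=\rho(e)(q^e+O(q^{e/2}))$, and
$$\lambda\ge\sum_{e\in S_Y}\rho(e)-O(1)=(1+o(1))AY=(c+o(1))\sqrt{\log_qn}.$$
Together with (6), the two bounds prove Theorem 3. ∎

## 6. Proof of Theorem 4

We may assume $\varepsilon<1/2$. Put $Q=q^n$, $X=\log_qn$ and $\theta=\varphi(Q-1)/(Q-1)$.

Section 5 shows that $\lambda\ll1+\sqrt X$ for all pairs $(q,n)$. Also $\theta\gg1/\log(qn)$, by the usual lower bound for Euler's function. Hence (6) gives
$$\theta\delta^2\gg_\varepsilon(qn)^{-\varepsilon}. \tag{12}$$

Call an obstruction *small* if its degree is at most $3X$, and *large* otherwise. A large obstruction has $q^e\ge\max(n^3,q)\ge n^{3/2}q^{1/2}$. By (4),
$$\sum_{H\text{ large}}q^{-e_H}\le\frac{2n}{\max(n^3,q)}\le2(qn)^{-1/2}. \tag{13}$$

**Lemma 9.** *The number $K$ of small obstructions is $o(\log Q)$ as $Q\to\infty$.*

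*Proof.* By passing to subsequences, we may assume that $X$ is bounded or tends to infinity. If $X$ is bounded, then $q\to\infty$, and (4) gives $K\le3Xn=o(n\log q)$.

Suppose $X\to\infty$. Call $e\le3X$ *heavy* if $\gcd(n,q^e-1)>n^{9/10}$. By (4), the other degrees contribute $O(Xn^{9/10})=o(n)$ to $K$.

Two divisors of $n$ that exceed $n^{9/10}$ have greatest common divisor exceeding $n^{4/5}$. So if $e$ and $f$ are heavy, then $q^{\gcd(e,f)}>n^{4/5}$, that is, $\gcd(e,f)>4X/5$. In lowest terms, the numerator and denominator of $e/f$ are therefore at most 3. Hence there are at most seven heavy degrees.

Each heavy degree exceeds $9X/10$, and by (4) contributes at most $n\tau(e)/e\ll n/\sqrt X$. Thus $K=o(n)$, which proves the lemma. ∎

Let $\Omega$ be the set of elements avoiding all small obstructions, and put $\delta_0=|\Omega|/Q$. By (13),
$$\delta_0=\delta+O((qn)^{-1/2}).$$

The indicator of a subspace is an average of additive characters of $E$. Consequently
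$$1_\Omega=\prod_{H\text{ small}}(1-1_H)=\sum_\psi a_\psi\psi,\qquad\sum_\psi|a_\psi|\le2^K,$$
and the trivial character has coefficient $\delta_0$.

On $E^*$, the indicator of the primitive elements is
$$\theta\sum_{d\mid Q-1}\frac{\mu(d)}{\varphi(d)}\sum_{\operatorname{ord}\chi=d}\chi,$$
where $\chi$ runs over multiplicative characters. The trivial character has coefficient $\theta$, and the absolute values of all the coefficients add up to at most $\tau(Q-1)$.

Unless $\chi,\psi,\psi'$ are all trivial,
$$\Bigl|\sum_{\alpha\in E^*}\chi(\alpha)\psi(\alpha)\psi'(\alpha^{-1})\Bigr|\le2\sqrt Q.$$
When both additive characters are non-trivial, this is Weil's bound for twisted Kloosterman sums, valid in every characteristic [K, Theorem 4.1.1]. Otherwise it follows from the evaluation of Gauss sums or from orthogonality.

Let $U_j'$ be defined like $U_j$, with membership of $\Omega$ in place of complete normality. Expanding the indicators, and using Lemma 9 and the divisor bound, we get
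$$U_j'=\theta\delta_0^j(Q-1)+O\bigl(4^K\tau(Q-1)\sqrt Q\bigr)=\theta\delta_0^j(Q-1)+O_\varepsilon(Q^{1/2+\varepsilon}).$$
Inversion is a bijection of $E^*$, so (13) gives $|U_j-U_j'|\le4Q(qn)^{-1/2}$. Since $qn\le Q$, we conclude that
$$U_j=\theta\delta^j(Q-1)+O_\varepsilon\bigl(Q(qn)^{-1/2+\varepsilon}\bigr).$$
Divide by the main term, apply (12), and replace $\varepsilon$ by $\varepsilon/2$. This proves Theorem 4. ∎
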